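\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{theorem}{Theorem}
\newcommand{\ps}{\gamma\!\cdot\!p}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\VC}{V^{\mathrm{CJS}}}
\newcommand{\SC}{S^{\mathrm{CJS}}}

\begin{document}

\title{On the consistent interactions in $D=11$ of massless gravitini with
$p$-forms and massless fields of arbitrary spin}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The deformations of the solution to the master equation are studied in eleven
dimensions for any finite collection of free massless symmetric fields of
integer or half-integer spin and of forms of rank at most four. Supersymmetry
is not assumed and the number of derivatives is not bounded. It is proved that
each minimally coupled gravitino selects exactly one graviton and one
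three-form, and that these three fields decouple from all the others to all
orders in the coupling constant. Their action is that of Cremmer, Julia and
Scherk up to terms of eight-derivative order or higher.
\end{abstract}

\section{Introduction}

Eleven-dimensional supergravity \cite{CJS} is expected to be an isolated
theory, with no matter couplings and no extended version. Cioroianu, Diaconu
and Sararu \cite{CDS,CDS4} recovered it from free fields. They took one
graviton, one Majorana gravitino and one three-form, and allowed at most two
derivatives in the Lagrangian. They showed that, through second order in the
coupling constant, a gravitating gravitino leads to the
Cremmer--Julia--Scherk (CJS) vertices. Our purpose is to lift all three
restrictions: the fixed field content, the bound on derivatives and the
truncation at second order.

The known rigidity theorems start from the interacting theory, so they
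presuppose its spectrum and its local supersymmetry. Bautier, Deser, Henneaux
and Seminara \cite{BDHS} excluded a cosmological term. Sethi \cite{Sethi}
recently showed that the CJS action has no first-order deformation with three
to seven derivatives and exactly one with eight. The usual argument against
matter couplings is Nahm's classification \cite{Nahm}, which assumes a
super-Poincar\'e algebra acting on all particles, and spins not exceeding two.
In four dimensions supersymmetry has been derived from soft gravitino emission
\cite{GP} and, for spins up to two and under derivative assumptions, from
deformation theory \cite{BE,Anco,BJT}. For collections of gravitons a
decoupling theorem was proved in \cite{BDGH}, again with at most two
derivatives.

We use the deformation of the master equation \cite{BH} and local BRST
cohomology \cite{BBH}. The hypotheses are locality, Poincar\'e invariance,
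kinetic terms of the physical sign, and a formal expansion in a coupling
$\lambda$ in which a vertex with $n$ legs carries at least $n-2$ powers of
$\lambda$. We prove that every such theory is a sum of mutually
non-interacting copies of eleven-dimensional supergravity and of a remainder
in which no gravitino is minimally coupled at first order. Each copy agrees
with the CJS theory below eight-derivative order. The precise statement is the
theorem of Section~\ref{sec:lag}.

Several steps are cohomological versions of known arguments: Weinberg's
equivalence principle \cite{Weinberg}, the Weinberg--Witten--Porrati bound on
spin \cite{WW}, Nahm's counting, and the determination of the cubic vertex by
supersymmetry \cite{Metsaev,Sethi}. The use of constant shifts of the
diffeomorphism ghost goes back to \cite{BDK}. For the CJS spectrum,
Lemma~\ref{lem:coh}(b) and most of the conclusions of
Section~\ref{sec:rigid} are contained in \cite{CDS4,BDHS,Sethi}; we prove them
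in the form needed here. The new results are Propositions~\ref{prop:cubic}
and~\ref{prop:split}, which derive the spectrum and the decoupling, and the
classification to which they lead.

\section{Construction of consistent interactions}

\subsection{Free model and deformation equations}

The free action $S_0^{\mathrm L}$ is a finite sum of standard actions, each
with the physical sign, for real fields of the following \emph{types}:
Fronsdal fields of spin $0,1,2,\dots$, Majorana Fang--Fronsdal fields of spin
$\frac12,\frac32,\dots$ \cite{Fronsdal}, and Abelian forms of rank $2$, $3$ or
$4$. A type may occur any number of times. The gravitons $h^a_{\mu\nu}$ and
the gravitini $\psi^i_\mu$ have ghosts $\eta^a_\mu$ and $\xi^i$. A matrix is
called \emph{internal} if it acts only on the labels of fields of the same
type, and likewise on their ghosts and antifields.

Let $S$ be the free solution to the master equation and $s=(S,\cdot)$. A local
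functional is the integral of an $x$-independent polynomial in the BRST
generators (fields, ghosts, antifields) and their derivatives. Its
\emph{degree} counts the generators. We write $X\simeq Y$ if $X-Y$ is
$s$-exact among local functionals. By complete reducibility, a real
Lorentz-invariant exact functional has a real invariant primitive. Every term
of $sX$ contains a derivative, so the derivative-free part of a cocycle
depends only on its class.

We also use the \emph{weight}. It equals $1$ for a derivative, $0$ for a
bosonic field and $\frac12$ for a fermionic field. It drops by one at each
step up a tower of ghosts, and $w(\Phi^*)=2-w(\Phi)$. Thus $S$ has weight two,
and the antibracket lowers both total weight and total degree by two.

A \emph{consistent deformation} is a formal series of real Lorentz-invariant
local functionals of ghost number zero,
\begin{equation}
\bar S=S+\lambda S_1+\lambda^2S_2+\cdots,\qquad (\bar S,\bar S)=0,\qquad
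\deg S_k\le k+2 . \label{def}
\end{equation}
The last condition is the usual counting of powers of the coupling. It holds
for the deformations found in \cite{CDS}, and it allows cosmological, mass and
Stueckelberg terms at every order. Two deformations are \emph{equivalent} if
they are related by an orthogonal internal matrix and a formal local
anticanonical transformation that is the identity at $\lambda=0$.

The cubic part $V$ of $S_1$ satisfies
\begin{equation}
sV=0,\qquad (V,V)\simeq0 . \label{VV}
\end{equation}
Its derivative-free part contains a term
\begin{equation}
\ii f^a_{ij}\int d^{11}x\,\eta^{*\mu}_a\,\bar\xi^i\gamma_\mu\xi^j,\qquad
f^a_{ij}=f^a_{ji}. \label{f}
\end{equation}
For one graviton and one gravitino, $f$ is proportional to the coefficient
$\bar k$ of the minimal gravitational vertex in \cite{CDS}. Accordingly we
define the \emph{number $N$ of minimally coupled gravitini} as the codimension
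of the common kernel of the matrices $f^a$.

Replacing $\partial$ by $\ii p$, $p\in\mathbb C^{11}$, in the action of $s$ on
the generators gives a finite complex $C(p)$. We need the following standard
properties of the free fields.
\begin{enumerate}
\item[(P1)] $C(p)$ lies in ghost numbers $-5,\dots,4$ and is acyclic if
$p^2\neq0$.
\item[(P2)] For null $p\ne0$ it has cohomology only in ghost numbers $-1$ and
$0$. The latter is dual to the space $H(p)$ of plane-wave solutions modulo
gauge. The null rotations fixing $p$ act trivially on $H(p)$. Each field
contributes an irreducible representation of $\mathrm{Spin}(9)$, and different
types give inequivalent ones. The highest helicity is the spin, which is one
for the forms.
\item[(P3)] If $\mathcal E(p)$ is the kinetic matrix and $e,e'$ are solutions
with momenta $p,-p$, then
$e'\,(k\cdot\partial_p\mathcal E)\,e=(k\cdot p)\langle e,e'\rangle$. The
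pairing between $H(p)$ and $H(-p)$ so defined is nondegenerate. For real $p$
it gives the positive scalar product of one-particle states.
\end{enumerate}
Near a null $p\ne0$ we may cancel the invertible blocks of the differential.
By (P2) and (P3), what remains of $C(p)$ is a two-term complex whose
differential is $p^2$ times an invertible matrix.

Finally, let $\SC(g)=S+g\VC+\cdots$ be the master action of the CJS theory
\cite{CJS,Mich}, with the local Lorentz symmetry fixed by a symmetric vielbein
\cite{CDS4}. It has weight two, and its term of order $g^k$ has degree $k+2$.
We let the diffeomorphism ghost act by Lie derivatives. Then, with a suitable
normalization of $g$, the undifferentiated $\eta^\mu$ enters $\VC$ only
through the transport terms $\eta^\mu\partial_\mu\Phi$ in the transformations
of the fields and ghosts.

\subsection{Local BRST cohomology and constant gauge parameters}

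Let $L_n$ be the space of $n$ complex momenta with zero sum. Consider the
subset on which $m$ momenta vanish and the other $l=n-m$ are null and nonzero.
It is empty for $l=1$, and otherwise has codimension
\begin{equation}
11m+l\quad(l\ge3),\qquad 11m+1\quad(l=2),\qquad 11m-11\quad(l=0).
\label{codim}
\end{equation}
Indeed, the $l$ mass-shell conditions have independent differentials unless
the $l$ momenta are collinear, and the collinear configurations have dimension
only $l+8$.

For $n\geq3$ let $K_n\subset L_n$ be defined by $p_1^2=\dots=p_n^2=0$. Let
$U_n\subset K_n$ be the smooth open part where the momenta are nonzero and not
all collinear. The above counting shows that $K_n$ is a complete intersection
and that $K_n\setminus U_n$ has codimension at least two. Hence $K_n$ is
normal by Serre's criterion. Being a cone it is connected, and therefore
irreducible. Its ideal is generated by quadrics, so
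\begin{equation}
\textstyle\sum_i c_ip_i\ \text{vanishes identically on $K_n$ only if }
c_1=\dots=c_n. \label{linear}
\end{equation}
The \emph{amplitude} of a cocycle $X$ of ghost number zero and degree $n$ is
the value of its antifield-independent part $X^{\mathrm L}$ on plane-wave
solutions. It is a regular section of $\bigotimes_iH(p_i)^*$ over $U_n$, and
it vanishes if $X$ is exact.

\begin{lemma}\label{lem:coh}
(a) A cocycle of degree $n\ge3$ and negative ghost number is exact, and so is
a quadratic cocycle of ghost number less than $-1$.
(b) A cocycle of degree $n\geq3$ and ghost number zero with vanishing
amplitude is exact. Lorentz invariance is not required in either statement.
\end{lemma}

\begin{proof}
We use the argument behind the acyclicity lemma \cite{PS}. The complexified
functionals of degree $n$ are the permutation invariants, hence a direct
summand, of $C_n=C(p_1)\otimes\dots\otimes C(p_n)$. This is a finite complex
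of free modules over the polynomial ring $\mathbb C[L_n]$. Let $H^b$ be its
lowest nonzero cohomology module, $\mathfrak p$ an associated prime of $H^b$,
and $c$ the height of $\mathfrak p$.

Localize at $\mathfrak p$ and tensor $C_n$ with the Koszul complex of a
regular system of parameters, placed in degrees $0,\dots,c$. The cohomology of
the product in degree $b$ is the socle of $H^b_{\mathfrak p}$, which is not
zero. The Koszul complex resolves the residue field in degree $c$. Thus the
fibre of $C_n$ at $\mathfrak p$ has cohomology in ghost number $b-c$.

By (P1), all $p_i^2$ then vanish at $\mathfrak p$. If exactly $m$ momenta
vanish there, the fibre has no cohomology below $-5m-l$. Hence $b\ge c-5m-l$,
and (\ref{codim}) gives
\begin{equation*}
b\ge6m\quad(l\ge3),\qquad b\ge6m-1\quad(l=2),\qquad b\ge6n-11\quad(l=0).
\end{equation*}
This proves (a). If $n\ge3$ and $b=0$, it forces $m=0$ and $c=n$. So the only
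associated prime of $H^0$ is the ideal of $K_n$, and $H^0$ embeds in its
localization at that prime. There $C_n$ reduces to a sum of Koszul complexes
on $p_1^2,\dots,p_n^2$. The localization is therefore the generic fibre of
$\bigotimes_iH(p_i)^*$, which proves (b).
\end{proof}

For a constant gauge parameter $\zeta$, let $\iota_\zeta$ be the derivative
along the shift of the corresponding ghost by $\zeta$. Where signs matter we
give $\zeta$ the Grassmann parity of that ghost, so that $\iota_\zeta$ is
even. This operator is the antibracket with a linear functional, and
$\iota_\zeta S=0$. Hence it is a derivation of the antibracket and commutes
with $s$. It lowers the degree and the ghost number by one. For cocycles
$X,X'$ with $(X,X')\simeq0$ we get
\begin{align}
(\iota_\zeta X,X')+(X,\iota_\zeta X')&\simeq0,\label{ward}\\
2(\iota_\zeta X,\iota_\zeta X')+(\iota_\zeta^2X,X')+(X,\iota_\zeta^2X')
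&\simeq0.\label{ward2}
\end{align}

A quadratic cocycle $T$ of ghost number $-1$ is a linear rigid symmetry of
$S_0^{\mathrm L}$. It induces operators $T(p)$ on $H(p)$, which vanish if $T$
is exact. Up to signs, the antibracket of two such cocycles induces their
graded commutator, and the amplitude of $(T,X)$ is that of $X$ composed with
$\sum_iT(p_i)$. Differentiating the invariance condition of $\mathcal E$ with
respect to $p$ shows that $T$ preserves the pairing (P3). For real $T$ and
real $p$, the operator $T(p)$ is therefore Hermitian up to a conventional
phase.

\begin{lemma}\label{lem:soft}
Let $X$ be a real Lorentz-invariant cubic cocycle of ghost number zero, and
let $T_\zeta(p)$ be induced by $\iota_\zeta X$.
\begin{enumerate}
\item[(a)] If $\zeta$ is a parameter of a form of rank $2$, $3$ or $4$, then
$T_\zeta(p)=0$.
\item[(b)] If $\zeta^\mu$ is the parameter of a real linear combination $a$ of
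gravitons, then $T_\zeta(p)=\ii(\zeta\cdot p)M_a$, where $M_a$ is a constant
real symmetric internal matrix.
\item[(c)] $M_a$ vanishes on all fields of spin greater than two.
\end{enumerate}
\end{lemma}

\begin{proof}
The cocycle condition contains the Noether equation
$\delta^{(0)}X^{\mathrm L}+\delta^{(1)}S_0^{\mathrm L}=0$. Let $e,e'$ be
solutions with momenta $p,-p$. Evaluate this equation on $e$, $e'$ and $\zeta$
taken with momenta $p$, $-p-k$ and $k$. The pure gauge polarization
$R(k)\zeta$ is linear in $k$, so by (P3) the first order in $k$ reads
\begin{equation}
X^{\mathrm L}\bigl(e,e',R(k)\zeta\bigr)\big|_{(p,-p,0)}
=c\,(k\cdot p)\,\langle T_\zeta(p)e,e'\rangle,\qquad c\neq0. \label{soft}
\end{equation}
For a form, $R(k)\zeta=0$ when $\zeta=k\wedge\omega$. Such $\zeta$ with
$k\cdot p\ne0$ span all parameters, which proves (a).

In (b), the vector-valued operator $T_\mu(p)$ is invariant under the
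stabilizer of $p$. The null rotations act trivially on $H(p)$, and the only
vectors they fix are multiples of $p$. Hence $T_\mu=\ii p_\mu M_a$. The matrix
$M_a$ is internal by Schur's lemma and independent of $p$ by covariance. It is
real and Hermitian because $X$ is real.

For (c), choose a null $k$ orthogonal but not parallel to $p$, and a non-null
$u$ orthogonal to both. Choose also a null $\epsilon$ with
$\epsilon\cdot k=0$ and $\epsilon\cdot p\neq0$. Consider the amplitude at
momenta $(p,-p-tk,tk)$, $t\ne0$, with the graviton $a$ on the third leg. The
Lorentz generator $J=u\wedge(p+tk)$ fixes the three momenta. By (P2) it acts
trivially on the second leg, and as $tE$ on the first, where $E=u\wedge k$.
Since $J^3=0$ on vectors, $J^5=0$ on the third leg. By Lorentz invariance the
amplitude vanishes whenever the first leg lies in the image of $E^5$.

Take the graviton polarization $\epsilon_\mu\epsilon_\nu$ and let $t\to0$.
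Comparison with (\ref{soft}), in which $k$ and $\zeta$ are both replaced by
$\epsilon$, gives $(\epsilon\cdot p)^2\langle M_aE^5e,e'\rangle=0$. Now $E$ is
the helicity raising operator of an $so(3)\subset so(9)$, so $E^5\ne0$ for
every spin greater than two. As $M_a$ is internal, (c) follows.
\end{proof}

Fix a real linear combination $v$ of gravitini, and let $\xi$ be a constant
commuting spinor shifting its ghost. Denote by $Q_\xi$ and $Q'_\xi$ the
operators induced by $\iota_\xi X$ and $\iota_\xi X'$, for $X,X'$ as in
Lemma~\ref{lem:soft}. By invariance under null rotations, they depend only on
the class of $\xi$ modulo $\ker(\ps)$. These classes form the $\mathbf{16}$ of
$\mathrm{Spin}(9)$.

The antibracket with the linear functional $\iota_\xi^2X$ is again a constant
shift of ghosts, with a parameter quadratic in $\xi$. The symmetric square of
the spinor representation is $\Lambda^1\oplus\Lambda^2\oplus\Lambda^5$. So
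only parameters of gravitons, two-forms and three-forms can occur in this
shift. If $(X,X')\simeq0$, then (\ref{ward2}) and Lemma~\ref{lem:soft} yield
\begin{equation}
\{Q_\xi,Q'_\xi\}=(\bar\xi\,\ps\,\xi)\,\mathcal N, \label{susy}
\end{equation}
with $\mathcal N$ an internal matrix. For $X=X'=V$ this matrix is a multiple
of $M_a$, where $a$ is the combination of gravitons with components
$f^b_{ij}v^iv^j$.

\subsection{First-order deformation}

Let $q_\xi$ be the supercharge induced by $\VC$. It makes
$\mathbf{44}\oplus\mathbf{84}\oplus\mathbf{128}$, the states of $h$, $A$ and
$\psi$, into the irreducible module of the Clifford algebra on sixteen
generators \cite{Nahm,CJS}. Denote its four blocks by $q_{h\psi}$,
$q_{\psi h}$, $q_{A\psi}$, $q_{\psi A}$. Both $\mathbf{44}$ and $\mathbf{84}$
occur exactly once in $\mathbf{16}\otimes\mathbf{128}$. Hence, on $r$ copies
of these fields, covariance, reality and Hermiticity force any of the above
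operators $Q_\xi$ to have the form
\begin{equation}
Q=q_{h\psi}\otimes B_1+q_{\psi h}\otimes B_1^{T}
+q_{A\psi}\otimes B_2+q_{\psi A}\otimes B_2^{T}, \label{blocks}
\end{equation}
with constant real $r\times r$ matrices $B_1,B_2$.

\begin{lemma}\label{lem:three}
A Lorentz-invariant three-point amplitude of $(h,\psi,A)$ that is annihilated
by all $\sum_iq_\xi(p_i)$ is a constant multiple of the amplitude of $\VC$.
No permutation symmetry need be assumed.
\end{lemma}

\begin{proof}
At a point of $U_3$ the momenta span a totally null plane, and the spinors
annihilated by all $\gamma\cdot p_i$ form a space of dimension $8$. The total
supercharges thus span an isotropic subspace of dimension $24$ among the $48$
Clifford generators of the three legs. This subspace is maximal isotropic. So
the linear forms that it annihilates on the irreducible module
$\bigotimes_iH(p_i)$ make up a line. The set $U_3$ is a single orbit of the
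complex Lorentz group, and the amplitude of $\VC$ is not zero. The ratio of
the two amplitudes is therefore constant.
\end{proof}

\begin{proposition}\label{prop:cubic}
After an orthogonal internal transformation, the fields divide into $N$
triples $(h^\alpha,\psi^\alpha,A^\alpha)$ and a remainder, in such a way that
\begin{equation}
V\simeq\sum_{\alpha=1}^N\kappa_\alpha\VC_\alpha+V',\qquad\kappa_\alpha>0 .
\end{equation}
Here $V'$ depends only on the remainder and contains no term (\ref{f}).
\end{proposition}

\begin{proof}
Diagonalize one of the matrices $M_a$ of $V$. By (\ref{VV}) and (\ref{ward}),
the component of the amplitude with eigenvalues $m_1,m_2,m_3$ on its legs is
annihilated by $\sum_im_ip_i$. By (\ref{linear}) and Lemma~\ref{lem:coh}(b),
the corresponding part of $V$ is exact unless $m_1=m_2=m_3$. Thus $V$ splits,
up to exact terms, along the eigenspaces of $M_a$. Each summand satisfies
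(\ref{VV}) by itself. Repeating the step, we arrive at blocks on each of which
every $M_a$ is a multiple of the identity. It remains to identify a block with
$f\ne0$, so we restrict $V$ to such a block.

Choose $v$ with $f^b_{ij}v^iv^j\ne0$ for some $b$. By Lorentz invariance, the
derivative-free terms of type $h^*\xi\psi$ in $V$ are
\begin{equation*}
h_b^{*\mu\nu}\bigl(\alpha^b_{ij}\,\bar\xi^i\gamma_\mu\psi^j_\nu
+\beta^b_{ij}\,\sigma_{\mu\nu}\,\bar\xi^i\gamma^\rho\psi^j_\rho\bigr),
\end{equation*}
where $\sigma_{\mu\nu}$ is the flat metric. The terms $h^*\xi\partial\xi$ of
$sV=0$ come only from these and from (\ref{f}). They give $\beta=0$ and make
$\alpha$ a nonzero multiple of $f$. So $Q_\xi$ contains the linearized
supersymmetry transformation of a graviton into the gravitino $v$, and it does
not vanish. (Terms with more derivatives scale differently with $p$ and cannot
cancel it.) Hermiticity gives $Q_\xi^2\ne0$ for some real $\xi$ and $p$. Hence
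$\mathcal N$ in (\ref{susy}) is a nonzero multiple of the identity.

Two consequences follow. By Lemma~\ref{lem:soft}(c), the block contains no
spin above two. By (\ref{susy}), its states form a Clifford module, so
\begin{equation*}
H(p)=(\mathbf{44}\oplus\mathbf{84}\oplus\mathbf{128})\otimes\mathcal R
\end{equation*}
for some representation $\mathcal R$ of $\mathrm{Spin}(9)$. The first factor
already reaches helicity two. Therefore $\mathcal R$ is trivial, of some
dimension $r\geq1$. By (P2) the block consists of $r$ gravitons, $r$ gravitini
and $r$ three-forms.

Insert (\ref{blocks}) into (\ref{susy}) and restrict to the bosons. This gives
$B_1B_1^T=B_2B_2^T=\nu\mathbf 1$ with $\nu>0$. Orthogonal transformations of
the gravitons and of the three-forms then bring $Q$ to
$\sqrt\nu\,q\otimes\mathbf 1$. By (\ref{ward}) the amplitude of $V$ is
annihilated by $Q$. Lemmas~\ref{lem:three} and~\ref{lem:coh}(b) imply
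\begin{equation*}
V\simeq\sum_{b,c,d=1}^r t_{bcd}\,\VC(\Phi^b,\Phi^c,\Phi^d),
\end{equation*}
where $\VC$ is read as a symmetric trilinear form, $\Phi^b$ is the $b$-th
copy of the generators, and $t$ is real and totally symmetric.

For this vertex $(M_b)_{cd}=t_{bcd}$, which must equal $m_b\delta_{cd}$. If
$r\ge2$, then for every $b$ we can take $c\ne b$ and find
$m_b=t_{bcc}=t_{cbc}=0$. This contradicts $\mathcal N\ne0$. Thus $r=1$ and
$V\simeq\kappa\VC$ with $\kappa\neq0$. The sign of $\kappa$ is reversed by
$\Phi\to-\Phi$. Each such block contains one gravitino, so there are $N$ of
them.
\end{proof}

\subsection{Higher-order deformations: absence of cross-couplings}

\begin{proposition}\label{prop:split}
Divide the fields into $\mathrm I=(h,\psi,A)$ and a set $\mathrm{II}$. Suppose
that $V=\kappa\VC+V_{\mathrm{II}}$ with $\kappa\neq0$. Then $\bar S$ is
equivalent to a sum $\bar S_{\mathrm I}+\bar S_{\mathrm{II}}$ of consistent
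deformations of the two sets, with the same $V$.
\end{proposition}

\begin{proof}
Call a term \emph{mixed} if it contains generators from both sets. To a term
of order $\lambda^k$ and degree $n$ assign the \emph{defect} $j=k+2-n\ge0$.
Defects add under the antibracket. We remove the mixed terms in order of
increasing $j$ and, for fixed $j$, of increasing $n$.

Let $X_n$ be the first mixed term that remains, and let $X_{n+1},X_{n+2}$ be
the next ones with the same defect. We have $n\ge4$ if $j=0$, and $n\ge2$
otherwise. Antibrackets of unmixed terms are unmixed. The mixed part of the
master equation therefore gives
\begin{equation}
sX_n=0,\qquad sX_{n+1}+(V,X_n)=0. \label{mix1}
\end{equation}
For $j>0$ it also gives
\begin{equation}
sX_{n+2}+(V,X_{n+1})+(W,X_n)=0, \label{mix2}
\end{equation}
where $W$, the quartic part of $S_2$, is already unmixed.

If $X_n$ is exact, the transformation generated by $\lambda^k$ times a
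suitable primitive removes it. This preserves (\ref{def}) and changes only
later terms. Finitely many steps contribute to each order in $\lambda$, so the
procedure converges. It remains to make $X_n$ exact.

Let $\iota$ shift the ghost of the graviton in $\mathrm I$ by an anticommuting
constant $\theta^\mu$. Our choice of $\VC$ gives
\begin{equation*}
\iota V=\kappa P,\qquad \iota P=0,\qquad (P,V)=0,
\end{equation*}
where $P$ generates the translation $\theta^\mu\partial_\mu$ of the generators
in $\mathrm I$ alone. On a mixed amplitude, $(P,\cdot)$ acts as multiplication
by the sum of some, but not all, of the momenta. By (\ref{linear}) and
Lemma~\ref{lem:coh}(b), a mixed cocycle $X_n$ with $n\ge3$ is thus exact as
soon as the amplitude of $(P,X_n)$ vanishes.

\emph{Case $n\ge4$.} The cocycle $\iota X_n$ is exact by
Lemma~\ref{lem:coh}(a). Then (\ref{mix1}) and (\ref{ward}) give
$(P,X_n)\simeq0$.

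\emph{Case $n=3$.} Let $Y$ be the mixed part of $\iota X_3$. The mixed part of
(\ref{ward}) reads
\begin{equation*}
\kappa(P,X_3)+(V,Y)\simeq0 .
\end{equation*}
By Lemma~\ref{lem:soft}(b), $Y$ induces $\ii(\theta\cdot p)M'$. Here $M'$ is a
symmetric internal matrix that is off-diagonal with respect to $\mathrm I$ and
$\mathrm{II}$.

Let $G_\rho$ generate the rotation by an antisymmetric off-diagonal internal
matrix $\rho$. Since $sG_\rho=0$, the transformation generated by
$\lambda^jG_\rho$ leaves the earlier terms unchanged and adds $\pm(V,G_\rho)$
to $X_3$. The functional $\iota G_\rho$ belongs to $\mathrm{II}$, so $Y$
changes by $\pm\kappa(P,G_\rho)$. Hence $M'$ changes by
$\pm\kappa[\pi_{\mathrm I},\rho]$, where $\pi_{\mathrm I}$ is the projector on
$\mathrm I$. Every symmetric off-diagonal internal matrix has this form, so we
can arrange $M'=0$. The amplitude of $(V,Y)$ then vanishes, and with it that
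of $(P,X_3)$.

\emph{Case $n=2$.} Amplitudes do not detect such terms, and we need
(\ref{mix2}). Put $Y_0=X_2$ and let $Y_1$ be the mixed part of $\iota X_3$.
The functionals $\iota X_2$, $\iota^2X_3$ and $\iota X_3-Y_1$ depend only on
$\mathrm{II}$, and $\iota^2X_2=0$. Applying $\iota$ to (\ref{mix1}) and keeping
the mixed part, we get $sY_1+\kappa(P,Y_0)=0$.

Next, $sW+\frac12(V,V)=0$ and $(P,V)=0$ show that $\iota W$ is a cocycle. It
is exact by Lemma~\ref{lem:coh}(a), hence so is $(\iota^2W,X_2)$. It depends
only on $\mathrm I$, hence $(\iota W,\iota X_2)=0$. Applying $\iota^2$ to
(\ref{mix2}) and keeping the mixed part, we are left with $(P,Y_1)\simeq0$.

We can now solve
\begin{equation*}
sY_{r+1}+\kappa(P,Y_r)=0
\end{equation*}
for all $r$, with $Y_r$ mixed, quadratic, of order $r$ in $\theta$ and with
coefficients of ghost number $-r$. For $r=0,1$ this has just been shown. For
$r\ge2$ the functional $(P,Y_r)$ is closed by the preceding equation, and it
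is exact by Lemma~\ref{lem:coh}(a). Thus $Y_0+\dots+Y_{11}$ is a cocycle of
$\hat s=s+\kappa(P,\cdot)$. Its total grade, defined as ghost number plus
order in $\theta$, is zero.

The mixed quadratic functionals form the free $\mathbb C[p]$-module
$C_{\mathrm I}(p)\otimes C_{\mathrm{II}}(-p)$. On it $(P,\cdot)$ is
multiplication by $\pm\ii\,\theta\cdot p$. This is a Koszul differential,
whose cohomology is the fibre at $p=0$ in order $11$ in $\theta$. By (P1) that
fibre has ghost number at least $-10$. So $\hat s$ has no cohomology in total
grade zero, and $\sum_rY_r=\hat sG$ for some $G$. The $\theta$-independent
part of this equation says that $X_2$ is exact.
\end{proof}

\subsection{Higher-order deformations: the supergravity sector}
\label{sec:rigid}

In this subsection the only fields are $h$, $\psi$ and $A$. We denote by $X$ a
real Lorentz-invariant cocycle of ghost number zero, homogeneous in degree and
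in weight, such that
\begin{equation}
(\VC,X)\simeq0. \label{obs}
\end{equation}

\begin{lemma}\label{lem:low}
If $X$ has degree one or two, it is exact. If it has degree three, then
$X\simeq c\,\VC$ for a constant $c$.
\end{lemma}

\begin{proof}
In degree one the only invariant is $\int h^\mu_{\ \mu}$. Its antibracket with
$\VC$ contains the derivative-free term $\int\bar\xi\gamma^\mu\psi_\mu$, and
so is not exact.

In degree two we use the following result of \cite{BBH}. The class of $X$ is
determined by $X^{\mathrm L}$ modulo the field equations and divergences, and
$X^{\mathrm L}$ is gauge invariant modulo the same terms. There is no
invariant bilinear in $h$ and $A$. Put $\chi=\gamma^\mu\psi_\mu$. The field
equations eliminate $\Box h_{\mu\nu}$,
$\partial^\mu\partial^\nu h_{\mu\nu}$, $\Box A_{\mu\nu\rho}$,
$\gamma\cdot\partial\,\psi_\mu$ and $\partial^\mu\psi_\mu$. The density of
$X^{\mathrm L}$ then reduces to
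\begin{align*}
&c_1h_{\mu\nu}h^{\mu\nu}+(\partial\cdot h)_\mu\,u_1(\Box)(\partial\cdot h)^\mu
+h^\mu_{\ \mu}\,u_2(\Box)h^\nu_{\ \nu}
+c_2A_{\mu\nu\rho}A^{\mu\nu\rho}\\
&\quad+(\partial\cdot A)_{\mu\nu}\,u_3(\Box)(\partial\cdot A)^{\mu\nu}
+c_3\bar\psi^\mu\psi_\mu+\bar\chi\,u_4(\gamma\cdot\partial)\chi ,
\end{align*}
with constants $c_i$ and polynomials $u_i$. This form must vanish on pairs of
pure gauge waves of arbitrary momenta $p,-p$. Transverse bosonic parameters
give $c_1=c_2=0$ and $u_1=u_3=0$. A longitudinal parameter then gives $u_2=0$.
Fermionic parameters fix $u_4$ in terms of $c_3$. Only the mass term
$\bar\psi_\mu\gamma^{\mu\nu}\psi_\nu$ survives.

Its obstruction \cite{BDHS,CDS4} can be seen as follows. In a flat metric the
CJS gravitino Lagrangian is proportional to
$\bar\psi_\mu\gamma^{\mu\nu\rho}\mathcal D_\nu\psi_\rho$, and
$\delta\psi_\mu=\mathcal D_\mu\xi$, up to terms with more fermions. Here
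$\mathcal D_\mu-\partial_\mu$ is a nonzero multiple of
\begin{equation*}
\Omega_\mu=\bigl(\gamma_\mu{}^{\alpha\beta\gamma\delta}
-8\delta_\mu^\alpha\gamma^{\beta\gamma\delta}\bigr)
F_{\alpha\beta\gamma\delta}.
\end{equation*}
The mass cocycle adds a multiple of $\gamma_\mu$ to $\mathcal D_\mu$. So the
$\psi A$ part of $\iota_\xi(\VC,X)$ is proportional to
\begin{equation}
\bar\psi_\mu\gamma^{\mu\nu\rho}(\Omega_\nu\gamma_\rho+\gamma_\nu\Omega_\rho)\xi
=36\,\bar\psi_\mu\gamma^{\mu\alpha\beta\gamma\delta}\xi\,
F_{\alpha\beta\gamma\delta}. \label{mass}
\end{equation}
To check this identity it suffices to take $F_{1234}=1$. Then
$\Omega_\mu=-48\gamma_\mu\gamma^{1234}$ for $\mu=1,\dots,4$, and
$\Omega_\mu=24\gamma_\mu\gamma^{1234}$ for the other seven values.

Suppose that (\ref{mass}) vanished on shell up to a divergence. It has one
derivative, so there would be a constant linear map $A\mapsto\ell_\rho(A)$
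with
\begin{equation*}
\gamma^{\mu\nu\rho}p_\nu\ell_\rho(A)
=\gamma^{\mu\alpha\beta\gamma\delta}p_\alpha A_{\beta\gamma\delta}\,\xi
\end{equation*}
for all $p$ and $A$. Take $A=p\wedge p'\wedge p''$ with $p,p'$ non-null. The
right-hand side vanishes both at $p$ and at $p'$. By (P1), $\ell_\rho(A)$ is
proportional both to $p_\rho$ and to $p'_\rho$, so it is zero. Such $A$ span
all three-forms. Hence $\ell=0$, which is impossible for $\xi\ne0$.

In degree three, let $Q'$ be induced by $\iota_\xi X$. It has the form
(\ref{blocks}) with numbers $B_1,B_2$. Since $q_\xi^2$ is a scalar, $q_\xi$
commutes with $\{q_\xi,Q'_\xi\}$. The matrix $\mathcal N$ of (\ref{susy}) thus
commutes with an irreducible Clifford action, and is a scalar. Comparing its
values on $\mathbf{44}$ and $\mathbf{84}$ gives $B_1=B_2$. After subtracting
$B_1\VC$ from $X$ we have $Q'=0$. By (\ref{ward}) the amplitude is then
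annihilated by $q$, and Lemmas~\ref{lem:three} and~\ref{lem:coh}(b) finish the
proof.
\end{proof}

\begin{lemma}\label{lem:eight}
If $X$ has degree $n\ge4$ and weight $w<8$, it is exact.
\end{lemma}

\begin{proof}
By (\ref{obs}), (\ref{ward}) and Lemma~\ref{lem:coh}(a), the amplitude
$\mathcal A$ of $X$ is annihilated by the total supercharges. In view of
Lemma~\ref{lem:coh}(b), it suffices to show that $\mathcal A\neq0$ implies
$w\ge8$.

Let $D_\tau:H(p)\to H(\tau^2p)$ leave bosonic polarizations unchanged and
multiply fermionic ones by $\tau$. It preserves the pairing (P3), and
\begin{equation}
q(\tau^2p)D_\tau=\tau D_\tau\,q(p),\qquad
\mathcal A(\tau^2p)\circ D_\tau^{\otimes n}=\tau^{2w}\mathcal A(p).
\label{scale}
\end{equation}

We first reduce to four legs. For $n>4$ fix nonzero null vectors
$k_5,\dots,k_n$. Consider the variety of $(p_1,\dots,p_4,\tau)$ with
$\sum_ip_i+\tau^2\sum_jk_j=0$, where the $p_i$ are null, nonzero and not all
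collinear. The sum map is a submersion on such quadruples. So this variety is
smooth, $\tau$ is a submersion on it, and the fibre $\tau=0$ is $U_4$. On the
component that contains this fibre define
\begin{equation*}
\mathcal A_\tau=\mathcal A(p_1,\dots,p_4,\tau^2k_5,\dots,\tau^2k_n)\circ
\bigl(\mathbf 1\otimes D_\tau^{\otimes(n-4)}\bigr).
\end{equation*}
It is regular at $\tau=0$ because $X^{\mathrm L}$ is polynomial.

The $k_j$ can be chosen so that $\mathcal A_\tau\not\equiv0$. Indeed, near a
point of $U_4\times\{0\}$ the variety $K_n$ is a product of a neighbourhood in
$U_4$ with the set of small null $k_j$. The set where $\mathcal A\ne0$ is
dense, so it meets this product. Rescaling the $k_j$ joins any point of the
product to $U_4\times\{0\}$.

Write $\mathcal A_\tau=\tau^m(\mathcal B+O(\tau))$ with $m\ge0$ and
$\mathcal B\ne0$. Fix the last $n-4$ polarizations so that $\mathcal B$ stays
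nonzero. By (\ref{scale}), $\mathcal B$ is a regular section over $U_4$ of
weight $w'=w-m/2$. It is annihilated by the total supercharges of the four
legs, since those of the other legs carry a factor $\tau$. For $n=4$ we simply
put $\mathcal B=\mathcal A$ and $w'=w$.

Let $U'\subset U_4$ be the set where some $p_i\cdot p_j\ne0$. Its complement
in $K_4$ has dimension $27$, while $\dim K_4=29$. On $U'$ no nonzero spinor is
annihilated by all $\gamma\cdot p_i$. So the $32$ total supercharges span a
maximal isotropic subspace among the $64$ Clifford generators. Their product
$\Pi(p)$ is therefore an operator of rank exactly one at every point of $U'$.
It is the tensor product of an invariant vector and an invariant linear form,
each unique up to a factor.

Through the pairing (P3), $\mathcal B(-p)$ is an invariant vector in
$\bigotimes_iH(p_i)$. Hence
\begin{equation*}
\mathcal B(-p)\otimes\mathcal B(p)=\varphi(p)\,\Pi(p)
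\end{equation*}
for a regular function $\varphi\not\equiv0$ on $U'$. By (\ref{scale}),
$\varphi$ is homogeneous of degree $2w'-16$. Since $K_4$ is normal, $\varphi$
extends to a polynomial function on $K_4$. Its degree is then nonnegative, so
$w\ge w'\ge8$.
\end{proof}

\begin{proposition}\label{prop:rigid}
A consistent deformation for $(h,\psi,A)$ with $V=\kappa\VC$, $\kappa\ne0$, is
equivalent to $\SC(g)+Z$. Here $g=\kappa\lambda+O(\lambda^2)$, and every term
of $Z$ has degree at least four and weight at least eight.
\end{proposition}

\begin{proof}
The cubic part of $(S_1,S_1)\simeq0$ is condition (\ref{obs}) for the
quadratic part of $S_1$. We remove that part by Lemma~\ref{lem:low}. The
quadratic part of the same equation then excludes a linear term, so $S_1=V$.

Suppose that for some $k\ge2$
\begin{equation*}
\bar S=\SC(g)+Z+\lambda^kX+O(\lambda^{k+1}),
\end{equation*}
with $Z=O(\lambda^2)$ as in the statement. Moving terms into $Z$, we may
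assume that each homogeneous component of $X$ has degree at most three or
weight less than eight. Apart from $sZ$, the antibrackets of $Z$ with $\SC(g)$
and with itself have degree at least five and weight at least eight. Modulo
terms of that kind, the master equation gives $sX+s(Z|_{\lambda^k})=0$ at
order $\lambda^k$, and $(V,X)\simeq0$ at order $\lambda^{k+1}$.

Separating degrees and weights, we find that every component of $X$ is a
cocycle obeying (\ref{obs}). Lemmas~\ref{lem:low} and~\ref{lem:eight} give
$X\simeq c\,\VC$. We remove the exact part and replace $g$ by $g+c\lambda^k$.
This completes the induction.
\end{proof}

\section{Lagrangian structure of the interacting theory}\label{sec:lag}

We now apply Proposition~\ref{prop:cubic}, then Proposition~\ref{prop:split}
once for each of the $N$ triples, and finally Proposition~\ref{prop:rigid} to
each triple. The outcome is the following.

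\begin{theorem}
Consider in $D=11$ any finite collection of free Fronsdal fields,
Fang--Fronsdal fields and forms of rank $2$, $3$ or $4$, with kinetic terms of
the physical sign. Let $\bar S$ be a consistent deformation (\ref{def}) with
$N$ minimally coupled gravitini. Then the collection contains at least $N$
gravitons and $N$ three-forms, and $\bar S$ is equivalent, to all orders in
$\lambda$, to
\begin{equation}
\sum_{\alpha=1}^N\Bigl(\SC(g_\alpha)+Z_\alpha\Bigr)
[h^\alpha,\psi^\alpha,A^\alpha]\;+\;\bar S'[\text{remaining fields}].
\label{main}
\end{equation}
Each summand depends only on the indicated fields and on their ghosts and
antifields. The couplings are $g_\alpha=\kappa_\alpha\lambda+O(\lambda^2)$
with $\kappa_\alpha>0$. Every term of $Z_\alpha$ has degree at least four and
weight at least eight. The deformation $\bar S'$ has no minimally coupled
gravitino.
\end{theorem}

The Lagrangian action is the antifield-independent part of (\ref{main}), and
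the gauge transformations are read from the terms linear in the antifields.
Each triple has its own vielbein, and its own diffeomorphisms, local
supersymmetry and three-form gauge symmetry. These act on no other field.

In particular, suppose that $N\ge1$ and that the theory is not equivalent to a
sum of mutually non-interacting theories. Then the spectrum is exactly one
graviton, one gravitino and one three-form. Extended supersymmetry is
excluded, and so are couplings to further scalars, spinors, vectors, forms,
gravitons or higher-spin fields, whatever the number of derivatives. If the
collection contains no three-form, no gravitino can be minimally coupled.

Suppose next that all terms of $\bar S$ have weight at most two, which is the
usual meaning of a two-derivative supergravity. Functionals of weight at most
two are closed under the antibracket, and $s$ preserves the weight. All the
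generators used above can then be chosen of weight at most two, so
$Z_\alpha=0$. Each triple is exactly the CJS theory, to all orders.

For a single triple, the first order of (\ref{main}) reproduces the
supergravity solution of the algebraic system in \cite{CDS}, including the
vanishing of the cosmological constant and of the gravitino mass. The two
signs found there are related by $A\to-A$.

\section{Conclusion}

We have determined the consistent interactions of minimally coupled gravitini
in eleven dimensions below eight-derivative order, and we have excluded their
cross-couplings with additional fields at every derivative order. The
hypotheses were locality, Poincar\'e invariance, physical kinetic terms and
the power counting in (\ref{def}). The supersymmetry algebra, the bound on the
spin and the CJS field content all follow from the master equation.

The theorem does not classify $\bar S'$, which also retains any gravitino
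whose minimal coupling starts beyond first order in $\lambda$. Fields of mixed
symmetry and dual potentials, such as a six-form, were not included. Nor does
the theorem assert that a nontrivial $Z_\alpha$ exists to all orders. The
number eight in Lemma~\ref{lem:eight} cannot be raised, because the $R^4$
invariant \cite{DS} is a nontrivial first-order deformation of the CJS theory
\cite{Sethi}.

\begin{thebibliography}{99}
\bibitem{CJS} E. Cremmer, B. Julia, J. Scherk, Phys. Lett. B \textbf{76}
(1978) 409.
\bibitem{CDS} E. M. Cioroianu, E. Diaconu, S. C. Sararu, \emph{On the
consistent interactions in $D=11$ among a graviton, a massless gravitino and a
three-form}, arXiv:0903.0259.
\bibitem{CDS4} E. M. Cioroianu, E. Diaconu, S. C. Sararu, \emph{On the
uniqueness of $D=11$ interactions among a graviton, a massless gravitino and a
three-form. IV: Putting things together}, arXiv:0901.4860.
\bibitem{BDHS} K. Bautier, S. Deser, M. Henneaux, D. Seminara, Phys. Lett. B
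\textbf{406} (1997) 49.
\bibitem{Sethi} S. Sethi, \emph{Rigidity and the M-theory effective action
through eight derivatives}, arXiv:2612.34124.
\bibitem{Nahm} W. Nahm, Nucl. Phys. B \textbf{135} (1978) 149.
\bibitem{GP} M. T. Grisaru, H. N. Pendleton, Phys. Lett. B \textbf{67} (1977)
323.
\bibitem{BE} N. Boulanger, M. Esole, \emph{A note on the uniqueness of $D=4$,
$N=1$ supergravity}, arXiv:gr-qc/0110072.
\bibitem{Anco} S. C. Anco, \emph{On multi-graviton and multi-gravitino gauge
theories}, arXiv:gr-qc/0303033.
\bibitem{BJT} N. Boulanger, B. Julia, L. Traina, \emph{Uniqueness of
$\mathcal N=2$ and $3$ pure supergravities in 4D}, arXiv:1802.02966.
\bibitem{BDGH} N. Boulanger, T. Damour, L. Gualtieri, M. Henneaux, Nucl. Phys.
B \textbf{597} (2001) 127.
\bibitem{BH} G. Barnich, M. Henneaux, Phys. Lett. B \textbf{311} (1993) 123.
\bibitem{BBH} G. Barnich, F. Brandt, M. Henneaux, Commun. Math. Phys.
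\textbf{174} (1995) 57.
\bibitem{Weinberg} S. Weinberg, Phys. Rev. \textbf{135} (1964) B1049.
\bibitem{WW} S. Weinberg, E. Witten, Phys. Lett. B \textbf{96} (1980) 59;
M. Porrati, \emph{Universal limits on massless high-spin particles},
arXiv:0804.4672.
\bibitem{Metsaev} R. R. Metsaev, \emph{Eleven dimensional supergravity in
light cone gauge}, arXiv:hep-th/0410239.
\bibitem{BDK} F. Brandt, N. Dragon, M. Kreuzer, Nucl. Phys. B \textbf{340}
(1990) 187.
\bibitem{Fronsdal} C. Fronsdal, Phys. Rev. D \textbf{18} (1978) 3624; J. Fang,
C. Fronsdal, Phys. Rev. D \textbf{18} (1978) 3630.
\bibitem{Mich} Y. Michishita, \emph{A master action for $D=11$ supergravity in
the component formulation}, arXiv:1606.08171.
\bibitem{PS} C. Peskine, L. Szpiro, Publ. Math. IH\'ES \textbf{42} (1973) 47.
\bibitem{DS} S. Deser, D. Seminara, \emph{Counterterms/M-theory corrections to
$D=11$ supergravity}, arXiv:hep-th/9812136.
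\end{thebibliography}

\end{document}
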